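\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prp}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\newtheorem*{ques}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arccosh}{arccosh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On conjectures of Kalmynin and Kosenko and log-periodic sign patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjectures of Kalmynin and Kosenko on the asymptotics and the sign changes of the coefficients $c_n$ in the orthorecursive expansion of unity. We solve their integral equation explicitly, and obtain an exact formula for $c_n$ and a complete asymptotic expansion indexed by the zeros of Nielsen's beta function. Every zero contributes with an explicit non-zero amplitude. It follows that $c_n$ changes sign infinitely often, that the sign changes lie within a bounded distance of a geometric progression, and that the decay exponent is not the value $7/3$ conjectured by Ustinov. This also proves a conjecture of Cloitre. More generally, the same zeros govern the orthorecursive expansion in monomials of every function in $L^2[0,1]$ that is smooth near $1$.
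\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A Fourier series can be computed one term at a time, by projecting the current remainder onto the next basis vector. The procedure still makes sense for a system that is not orthogonal. In that setting it goes back to Kaczmarz~\cite{Kac}, and it was studied by Lukashenko~\cite{Luk} under the name \emph{orthorecursive expansion}. For the system $x,x^2,x^3,\dots$ and a real function $f\in L^2[0,1]$, it produces the numbers $c_1(f),c_2(f),\dots$ determined by
\begin{equation}\label{eq:def}
\int_0^1\Bigl(f(x)+\sum_{k=1}^n c_k(f)x^k\Bigr)x^n\,dx=0\qquad(n\ge1).
\end{equation}

Kalmynin and Kosenko~\cite{KK} found that these numbers behave in an unexpected way already for $f=1$. With $c_0\coloneqq1$ and $c_n\coloneqq c_n(1)$, equation~\eqref{eq:def} reads
\begin{equation}\label{eq:rec}
\frac{c_0}{n+1}+\frac{c_1}{n+2}+\dots+\frac{c_n}{2n+1}=0\qquad(n\ge1),
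\end{equation}
and the generating function begins
\[
F(x)\coloneqq\sum_{n\ge0}c_nx^n=1-\frac32x+\frac5{24}x^2+\frac{77}{720}x^3+\frac{277}{4480}x^4+\cdots.
\]
No $c_n$ is zero \cite[Proposition~2]{KK}, and the first $20000$ terms contain only five sign changes, reported in \cite{KK} at $0$, $1$, $27$, $533$ and $10457$. Let $t_0<t_1<\cdots$ be the indices $n$ with $c_nc_{n+1}<0$. Kalmynin and Kosenko conjectured that there are infinitely many $t_m$, that $t_{m+1}/t_m$ converges, and that
\begin{equation}\label{eq:KK}
c_n=\frac{A}{n^{\delta}}\sin(P\log n+\varphi)+O(n^{-\delta-\varepsilon})
\end{equation}
for some real $A,\delta,P,\varphi$ and some $\varepsilon>0$ \cite[Section~5, Conjectures~1 and~2]{KK}. They also recorded Ustinov's conjecture that $\limsup \log|c_n|/\log n=-7/3$. They proved $c_n=O(n^{-3/2})$, and left open whether this upper limit is finite.

Cloitre~\cite{Clo25} improved the bound to $c_n=O(n^{-2})$. He identified the expected values of $\delta$ and $P$ through the zeros of a Mellin transform, and proved that $c_0+\dots+c_n=O(n^{1-\delta+\varepsilon})$ for this $\delta$. He conjectured that \eqref{eq:KK} holds with these values and with $A\ne0$ \cite[Conjecture~6.1]{Clo25}. His recent monograph develops the method further. It leaves open both the non-vanishing of the amplitude and the expansion of the individual coefficients \cite[Conjecture~17.14 and Open Problem~17.26]{Clo26}.

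We prove these conjectures of Kalmynin--Kosenko and Cloitre, and disprove that of Ustinov. To state the results we need \emph{Nielsen's beta function}
\[
\beta(s)\coloneqq\sum_{k\ge0}\frac{(-1)^k}{s+k}.
\]
The zeros of $s\mapsto\beta(1-s)$ are simple and form conjugate pairs $s_j,\overline{s_j}$ for $j\ge1$, with $2j<\Re s_j<2j+1$ and $\Im s_j>0$; see Proposition~\ref{prp:zeros}. From now on we write
\[
s_1\eqqcolon\delta+iP\approx2.34652+1.05516\,i,\qquad \lambda\coloneqq e^{\pi/P}\approx19.636 .
\]
These are Cloitre's values of $\delta$ and $P$. Decimals introduced by $\approx$ are illustrative and play no role in the proofs.

\begin{lthm}\label{thm:A}
The sequence $c_n$ has the following properties.
\begin{enumerate}[label=\textup{(}\roman*\textup{)}]
\item It changes sign infinitely often, and there is $\xi>0$ such that
\[
t_m=\bigl\lfloor \xi\lambda^m-\tfrac14+o(1)\bigr\rfloor\qquad(m\to\infty).
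\]
In particular, $t_{m+1}/t_m\to\lambda$.
\item The set $\{n:c_n>0\}$ has logarithmic density $\frac12$, lower density $\frac1{\lambda+1}$ and upper density $\frac\lambda{\lambda+1}$.
\item We have $\limsup\log|c_n|/\log n=-\delta$, and $\delta>7/3$. Moreover $|c_n|\gg n^{-\delta-1}$ outside a set with $O(\log X)$ elements up to $X$.
\end{enumerate}
\end{lthm}

Theorem~\ref{thm:A} is deduced in Section~\ref{sec:signs} from the next result, which is proved in Section~\ref{sec:coeffs}. For $\Re s>0$ put
\[
I_n(s)\coloneqq\int_0^1\frac{w^{s-1}(1-w)^{2n}}{(1+w)^{2n+1}}\,dw,
\qquad
\gamma_k(s)\coloneqq\frac{\Gamma(s+2k)}{\Gamma(s)}\,[t^{2k}]\Bigl(\frac{\tanh t}{t}\Bigr)^{s-1}\sech t .
\]
Thus $\gamma_0=1$ and $\gamma_1(s)=-s(s+1)(2s+1)/6$.

\begin{lthm}\label{thm:B}
For every $n\ge0$,
\begin{equation}\label{eq:exact}
c_n=\frac4\pi\int_0^\infty\frac{\Re I_n(\frac12+it)}{|\beta(\frac12+it)|^2}\,dt .
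\end{equation}
For every $J\ge1$, as $n\to\infty$,
\begin{equation}\label{eq:full}
c_n=2\Re\sum_{j=1}^Ja_j\sum_{k=0}^{J-j}\frac{\gamma_k(s_j)}{(4n+1)^{s_j+2k}}+O(n^{-2J-2}),
\qquad
a_j\coloneqq\frac{4}{\Gamma(1-s_j)\,\beta'(1-s_j)}\ne0 .
\end{equation}
In particular, \eqref{eq:KK} holds with $\varepsilon=1$,
\[
A=2\cdot4^{-\delta}|a_1|\approx1.813,\qquad \varphi=P\log4-\arg a_1+\tfrac\pi2\approx-0.341\pmod{2\pi}.
\]
\end{lthm}

Table~\ref{tab} compares the first term of \eqref{eq:full} with data published in \cite{KK}. The last column uses Corollary~\ref{cor}(i).

\begin{table}[ht]
\begin{tabular}{c|ccc|c|c}
 & \multicolumn{3}{c|}{sign changes} & $\log c_{5555}/\log5555$ & $c_0+\dots+c_{100}$\\\hline
reported in \cite{KK} & $27$ & $533$ & $10457$ & $-2.33316$ & $0.001888$\\
main term & $26.9$ & $532.3$ & $10457.5$ & $-2.33316$ & $0.001888$
\end{tabular}
\medskip
\caption{The main term $2\Re\bigl(a_1(4n+1)^{-s_1}\bigr)$ against computed values.}\label{tab}
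\end{table}

This behaviour is a feature of the system of monomials, and not of the function $1$. Let $\mathcal E$ be the space of real functions in $L^2[0,1]$ that are $C^\infty$ on some interval $[1-\eta,1]$ with $\eta>0$.

\begin{lthm}\label{thm:C}
Let $f\in\mathcal E$. Either $c_n(f)=O(n^{-L})$ for every $L$, or there are $j\ge1$ and $\kappa\in\C\setminus\{0\}$ such that
\begin{equation}\label{eq:general}
c_n(f)=\Re\bigl(\kappa\,(4n+1)^{-s_j}\bigr)+O(n^{-2j-2}).
\end{equation}
Outside a subspace of $\mathcal E$ of codimension two, \eqref{eq:general} holds with $j=1$. If $d\ge1$ and $f\notin\R x$ is a polynomial of degree at most $d$, then \eqref{eq:general} holds with $j\le(d+1)/2$, and every such $j$ occurs.
\end{lthm}

Kalmynin and Kosenko derived the integral equation $\int_0^1F(tx^2)(1-tx)^{-1}dx=1$, but did not solve it. We show that a hyperbolic substitution turns it into a convolution equation with kernel $\sech$. Nothing is lost in this step, so the amplitudes can be computed exactly. The solution is a contour integral whose two nearest poles on the right are complex conjugate. They make $F(x)$ oscillate as $x\to1$, and this oscillation passes to the coefficients.

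Section~\ref{sec:prelim} collects facts about $\beta$ and some asymptotic tools. In Section~\ref{sec:gf} we find $F$ and its behaviour near $1$, and then treat general $f$. Section~\ref{sec:coeffs} passes to coefficients and proves Theorems~\ref{thm:B} and~\ref{thm:C}. Section~\ref{sec:signs} deals with signs, and Section~\ref{sec:future} gives an example and a remaining question.

\section{Preliminaries}\label{sec:prelim}

\subsection{Nielsen's beta function}
For $\Re s>0$ we have $\beta(s)=\int_0^1w^{s-1}(1+w)^{-1}dw$. The partial fraction expansion of the cosecant gives $\beta(s)+\beta(1-s)=\pi/\sin\pi s$. We mostly use the variable $p=2s-1$ and put $K(p)\coloneqq\beta\bigl(\frac{p+1}2\bigr)$, so that
\begin{equation}\label{eq:K}
K(p)=\int_0^\infty e^{-pu}\sech u\,du\quad(\Re p>-1),\qquad K(p)+K(-p)=\frac{\pi}{\cos(\pi p/2)}.
\end{equation}
We also set
\[
G(p)\coloneqq\frac1{K(p)}-p,\qquad
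W(p)\coloneqq\frac1{K(p)}+\frac1{K(-p)}=\frac{\pi}{\cos(\pi p/2)K(p)K(-p)}.
\]
The symbol $\int_{(\sigma)}$ denotes integration upwards along the line of real part $\sigma$.

\begin{lemma}\label{le:K}
The following hold.
\begin{enumerate}[label=\textup{(}\arabic*\textup{)}]
\item The function $K$ has no zeros in $\Re p>-1$.
\item In every vertical strip, $W(p)\ll|p|^2e^{-\pi|\Im p|/2}$ as $|\Im p|\to\infty$.
\item The measure $d\nu(t)\coloneqq W(it)\,dt/2\pi$ is an even probability measure on $\R$, with second moment $4$ and fourth moment $52$, and
\begin{equation}\label{eq:G}
G(p)=\int_\R\frac{d\nu(t)}{p-it}\qquad(\Re p>0).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For $\Re s>0$, integration by parts gives $s\beta(s)=\frac12+\int_0^1w^s(1+w)^{-2}dw$. The integral has modulus less than $\frac12$, which proves (1).

Repeated integration by parts in \eqref{eq:K} shows that, as $|p|\to\infty$ in $\Re p\ge0$,
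\[
K(p)=p^{-1}-p^{-3}+5p^{-5}-61p^{-7}+O(|p|^{-9}),
\]
and therefore
\begin{equation}\label{eq:Gexp}
G(p)=p^{-1}-4p^{-3}+52p^{-5}+O(|p|^{-7}).
\end{equation}
By the reflection formula in \eqref{eq:K}, we have $K(p)\sim1/p$ as $|\Im p|\to\infty$ in every vertical strip. This gives (2).

The function $W(it)=\pi\sech(\pi t/2)|K(it)|^{-2}$ is positive and even. Let $\Re p>0$. By (1) and \eqref{eq:Gexp} we may close the contours below to the right and to the left, respectively, and we get
\[
\frac1{2\pi i}\int_{(0)}\frac{G(q)}{p-q}\,dq=G(p),\qquad \frac1{2\pi i}\int_{(0)}\frac{G(-q)}{p-q}\,dq=0 .
\]
Since $W(q)=G(q)+G(-q)$, the sum of these identities is \eqref{eq:G}. The mass and the moments of $\nu$ follow by letting $p\to+\infty$ in \eqref{eq:G} and comparing with \eqref{eq:Gexp}.
\end{proof}

By Stieltjes' continued fraction for $K$, the measure $\nu$ is the orthogonality measure of a classical family of first associated Meixner--Pollaczek polynomials. We shall not need this fact.

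\subsection{The zeros}
The zeros of $\beta$ were studied by Gronwall~\cite{Gro}, and in the present context by Cloitre~\cite{Clo25,Clo26}. We give a short proof of what we need, including a certified enclosure of $s_1$.

\begin{prp}\label{prp:zeros}
The zeros of $p\mapsto K(-p)$ are simple. They can be listed as $p_j$ and $p_{-j}\coloneqq\overline{p_j}$ for $j\ge1$, where
\[
4j-1<\Re p_j<4j+1,\qquad \Im p_j>0,\qquad \lim_{j\to\infty}\Im p_j=\infty .
\]
With $s_j\coloneqq(p_j+1)/2$ for $j\neq0$, we have $2.342<\Re s_1<2.352$ and $1.051<\Im s_1<1.061$.
\end{prp}

\begin{proof}
Put $H(p)\coloneqq1/K(p)=p+G(p)$. By \eqref{eq:G},
\begin{equation}\label{eq:H}
\Re H(p)>\Re p,\qquad |H'(p)|\le1+(\Re p)^{-2}\qquad(\Re p>0).
\end{equation}
By Lemma~\ref{le:K}(1) and \eqref{eq:K}, the zeros in question are the solutions of
\begin{equation}\label{eq:zero}
\cos(\pi p/2)=\pi H(p),\qquad\Re p\ge1,
\end{equation}
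with the same multiplicities. Taking real parts gives $\cos(\pi\Re p/2)>0$. Hence $|\Re p-4j|<1$ for some $j\ge1$.

On $\Re w>1$ the principal branch of $\arccosh w$ is holomorphic, its real part is positive, and its imaginary part lies in $(-\frac\pi2,\frac\pi2)$. So the solutions of \eqref{eq:zero} with $|\Re p-4j|<1$ are the fixed points of
\[
\Psi_j(p)\coloneqq4j+\frac{2i}\pi\arccosh\bigl(\pi H(p)\bigr)
\]
in the half-plane $\Re p\ge3$, together with their conjugates. The map $\Psi_j$ sends this half-plane into its subset $\{|\Re p-4j|<1,\ \Im p>0\}$. On the half-plane, \eqref{eq:H} gives
\begin{equation}\label{eq:contr}
|\Psi_j'(p)|=\frac{2|H'(p)|}{|\pi^2H(p)^2-1|^{1/2}}\le\frac{20/9}{\sqrt{9\pi^2-1}}<\frac14 .
\end{equation}
Thus $\Psi_j$ has exactly one fixed point $p_j$. At a multiple root of \eqref{eq:zero} we would have $2|H'|=|\sin(\pi p/2)|=|\pi^2H^2-1|^{1/2}$, contrary to \eqref{eq:contr}. Also $\cosh(\pi\Im p_j/2)\ge\pi|H(p_j)|\ge\pi(4j-1)$, so $\Im p_j\to\infty$.

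For the enclosure take $q=3.7+2.1i$. Then $|q|^2=18.1$, $|q^2+4|^2=417.85$ and $\Re q^2>0$. By Lemma~\ref{le:K}(3),
\[
\Bigl|G(q)-\frac q{q^2+4}\Bigr|
=\Bigl|\frac{q}{(q^2+4)^2}\int_\R\frac{(t^2-4)^2}{q^2+t^2}\,d\nu(t)\Bigr|
\le\frac{36}{|q|\,|q^2+4|^2}<0.021 .
\]
So $H(q)$ lies in the disc of radius $0.021$ about
\[
H_0\coloneqq q+\frac q{q^2+4}=3.89569\ldots+2.02913\ldots i .
\]
On this disc the map $w\mapsto4+\frac{2i}\pi\arccosh(\pi w)$ has derivative of modulus less than $0.15$. Its value at $H_0$ is within $10^{-4}$ of $q'\coloneqq3.6936+2.1117i$. Hence $|\Psi_1(q)-q'|<0.0033$ and $|\Psi_1(q)-q|<0.0167$. By \eqref{eq:contr} we have $|p_1-\Psi_1(q)|\le\frac13|\Psi_1(q)-q|$. Therefore $|p_1-q'|<0.009$, which gives the stated bounds.
\end{proof}

The reflection formula gives $1/\beta(s_j)=\sin(\pi s_j)/\pi$. For $j\ne0$ we put
\begin{equation}\label{eq:r}
r_j\coloneqq\frac1{K'(-p_j)}=\frac2{\beta'(1-s_j)},\qquad\text{so that}\qquad a_j=\frac{2r_j\,\Gamma(s_j)}{\beta(s_j)} .
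\end{equation}
These numbers are finite and non-zero, since $s_j$ is a simple non-real zero of $\beta(1-s)$.

\subsection{Asymptotic tools}
Write $\Omega\coloneqq\C\setminus[1,\infty)$. We use the transfer theorem of Flajolet and Odlyzko in the following form.

\begin{lemma}[{\cite{FO}; \cite[Theorem~VI.3]{FS}}]\label{le:FO}
Let $D$ be holomorphic on $\Omega$, let $\alpha\in\R$, and let $\frac\pi2<\theta<\pi$. If $D(x)=O(|1-x|^\alpha)$ as $x\to1$ in $|\arg(1-x)|\le\theta$, then $[x^n]D(x)=O(n^{-\alpha-1})$.
\end{lemma}

\begin{lemma}\label{le:I}
Let $\Re s>0$ and $s\notin\Z$.
\begin{enumerate}[label=\textup{(}\arabic*\textup{)}]
\item As $n\to\infty$, we have the asymptotic expansion $I_n(s)\sim\Gamma(s)\sum_{k\ge0}\gamma_k(s)(4n+1)^{-s-2k}$.
\item The series $\Phi_s(x)\coloneqq\sum_{n\geq0} I_n(s)x^n$ extends holomorphically to $\Omega$. For $x\in\Omega$ near $1$, put $z=\sqrt x$ and $\omega=(1-z)/(1+z)$. Then
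\[
\frac{\omega^{s-1}}{1+z}-\frac{2\sin\pi s}{\pi}\,\Phi_s(x)
\]
extends holomorphically to a full neighbourhood of $x=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The substitution $w=\tanh t$ gives $I_n(s)=\int_0^\infty(\tanh t)^{s-1}\sech t\;e^{-(4n+1)t}dt$. So (1) is Watson's lemma.

Summing the geometric series gives
\[
\Phi_s(x)=\int_0^1\frac{w^{s-1}(1+w)\,dw}{(1+w)^2-x(1-w)^2},
\]
which is holomorphic on $\Omega$. Near $x=1$, partial fractions give
\[
2\Phi_s(x)=\frac1{1+z}\int_0^1\frac{w^{s-1}\,dw}{w+\omega}+\int_0^1\frac{w^{s-1}\,dw}{1+w+z(1-w)} .
\]
The last integral is holomorphic at $z=1$. For $0<|\omega|<1$ and $|\arg\omega|<\pi$ we have
\[
\int_0^1\frac{w^{s-1}\,dw}{w+\omega}=\frac{\pi\omega^{s-1}}{\sin\pi s}-\sum_{k\ge0}\frac{(-\omega)^k}{k+1-s}.
\]
For $0<\Re s<1$ this follows by writing $\int_0^1=\int_0^\infty-\int_1^\infty$, and in general it follows by continuation in $s$. The series is holomorphic at $\omega=0$, which proves (2).
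\end{proof}

\begin{lemma}\label{le:unique}
If $\tau_1,\dots,\tau_r$ are distinct real numbers and $\sum_k\mu_kn^{-i\tau_k}\to0$ as $n\to\infty$, then every $\mu_k$ is zero.
\end{lemma}

\begin{proof}
Multiply by $n^{i\tau_l-1}$, sum over $n\le X$ and divide by $\log X$. The sums $\sum_{n\le X}n^{i\tau-1}$ are bounded for real $\tau\ne0$, so the limit as $X\to\infty$ equals both $\mu_l$ and $0$.
\end{proof}

\section{Asymptotics of the generating functions}\label{sec:gf}

For a sequence $b=(b_n)_{n\ge0}$ put
\[
(\T b)_n\coloneqq\sum_{k=0}^n\frac{b_k}{n+k+1}.
\]
The map $\T$ is triangular with non-zero diagonal, so it is a bijection on sequences. We let it act on power series through their coefficients. Then \eqref{eq:rec} and $c_0=1$ say that $\T F=1$.

The function $\tanh$ maps the strip $S\coloneqq\{|\Im u|<\pi/2\}$ conformally onto $\{z:z^2\in\Omega\}$. Hence
\[
B\longmapsto B^\sharp,\qquad B^\sharp(u)\coloneqq B(\tanh^2u)\sech u,
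\]
is a bijection from the holomorphic functions on $\Omega$ to the even holomorphic functions on $S$. For $g_1,g_2$ holomorphic on $S$, write $(g_1*g_2)(v)\coloneqq\int_0^vg_1(u)g_2(v-u)\,du$, integrating along the segment. This product is holomorphic on $S$, commutative and associative. Finally, let
\[
S_+\coloneqq\{u:\Re u\ge0,\ |\Im u|\le\pi/3\}.
\]

\subsection{A convolution equation}

\begin{lemma}\label{le:conv}
Let $B$ and $M$ be holomorphic on $\Omega$. Then $\T B=M$ if and only if
\[
B^\sharp*\sech=M^\sharp\cdot\tanh .
\]
\end{lemma}

\begin{proof}
The first step is the computation of \cite[Section~2.2]{KK}. For small $z$,
\[
\int_0^z\frac{B(w^2)}{1-zw}\,dw=\sum_{k,l\ge0}\frac{b_k\,z^{2k+2l+1}}{2k+l+1}=\sum_{n\ge0}(\T b)_n\,z^{2n+1}.
\]
Now put $z=\tanh v$ and $w=\tanh u$. Then $dw=\sech^2u\,du$ and
\[
1-zw=\frac{\cosh(v-u)}{\cosh u\,\cosh v}.
\]
So the integral equals $\cosh v\cdot(B^\sharp*\sech)(v)$. On the other hand, $zM(z^2)=\cosh v\cdot M^\sharp(v)\tanh v$. The claim follows from the identity theorem.
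\end{proof}

\subsection{The expansion of unity}
For an even polynomial $R$ define
\begin{equation}\label{eq:h}
h_R(u)\coloneqq\frac1{2\pi i}\int_{(0)}R(p)W(p)e^{-pu}\,dp,\qquad h\coloneqq h_1 .
\end{equation}
By Lemma~\ref{le:K}(2), the function $h_R$ is even and holomorphic on $S$, and $h_R=R(d/du)\,h$.

\begin{theorem}\label{thm:F}
The series $F$ extends holomorphically to $\Omega$, and $F^\sharp=h$. Moreover, for every even polynomial $R$ and every $J\ge1$,
\begin{equation}\label{eq:hasym}
h_R(u)=\sum_{0<|j|\le J}R(p_j)\,r_j\,e^{-p_ju}+O\bigl(e^{-(4J+3)\Re u}\bigr)\qquad(u\in S_+).
\end{equation}
\end{theorem}

\begin{proof}
On the real line $h(u)=\int e^{itu}d\nu(t)$ is bounded, and by \eqref{eq:G} its Laplace transform is $G$. So $h*\sech$ has Laplace transform $G(p)K(p)=1-pK(p)$. This is also the Laplace transform of $-\sech'$. Hence
\begin{equation}\label{eq:hconv}
h*\sech=-\sech'=\sech\cdot\tanh
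\end{equation}
on $[0,\infty)$, and therefore on $S$. Write $h=B^\sharp$. Lemma~\ref{le:conv} gives $\T B=1$, so $B=F$.

To obtain \eqref{eq:hasym}, move the contour in \eqref{eq:h} to $\Re p=4J+3$. This is permitted by Lemma~\ref{le:K}(2), because $|e^{-pu}|\le e^{-\Re p\,\Re u+\pi|\Im p|/3}$ for $u\in S_+$. The same bounds show that the new integral is $O(e^{-(4J+3)\Re u})$. By Lemma~\ref{le:K}(1) and Proposition~\ref{prp:zeros}, the function $W$ has no pole on either line. Its poles between the lines are the $p_j$ with $0<|j|\le J$. They are simple with residues $-r_j$, and they are encircled clockwise.
\end{proof}

\subsection{The general case}
We first allow $\T B$ to be any polynomial. For $d\ge1$, let $V_d$ be the $d$-dimensional space of real power series $B$ such that $\T B$ is a polynomial of degree less than $d$.

\begin{prp}\label{prp:poly}
Every $B\in V_d$ extends holomorphically to $\Omega$. The relation $B^\sharp=h_R$ defines an isomorphism between $V_d$ and the space of real even polynomials $R$ of degree at most $2d-2$.
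\end{prp}

\begin{proof}
Put $e_k\coloneqq\tanh^k\cdot\sech$, so that $e_k'=ke_{k-1}-(k+1)e_{k+1}$. For even $g$, differentiating $g*\sech$ twice gives
\[
g''*\sech=(g*\sech)''+g(0)\,e_1 .
\]
Starting from \eqref{eq:hconv}, induction shows that $h^{(2l)}*\sech$ is a real linear combination of $e_1,e_3,\dots,e_{2l+1}$. By Lemma~\ref{le:conv}, it follows that $h_R=B^\sharp$ with $B\in V_d$ whenever $R$ is real and $\deg R\le2d-2$. The map $R\mapsto h_R$ is injective, by uniqueness of the Fourier transform. Both spaces have dimension $d$, so $R\mapsto B$ is an isomorphism.
\end{proof}

\begin{prp}\label{prp:smooth}
Let $f\in\mathcal E$ and $J\ge1$. There is a real polynomial $Q$ such that $B(x)\coloneqq Q(x)+\sum_{k\ge1}c_k(f)x^k$ extends holomorphically to $\Omega$ and satisfies
\begin{equation}\label{eq:hyp}
B^\sharp(u)=\sum_{0<|j|\le J}\Lambda_j\,r_j\,e^{-p_ju}+O\bigl(e^{-(4J+3)\Re u}\bigr)\qquad(u\in S_+)
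\end{equation}
for some complex numbers $\Lambda_j$ with $\Lambda_{-j}=\overline{\Lambda_j}$.
\end{prp}

\begin{proof}
Let $L=2J+2$, and let $Q$ be the Taylor polynomial of $f$ at $1$ of order $L$. Put $\psi\coloneqq f-Q$. Then $\psi(t)(1-t)^{-L-1}$ is integrable on $[0,1]$. By \eqref{eq:def}, the $n$-th coefficient of $\T B$ is $-\int_0^1\psi(t)t^n\,dt$ for $n\ge L$. So $\T B$ differs from $-\int_0^1\psi(t)(1-xt)^{-1}dt$ by a polynomial. Using
\[
\frac1{1-xt}=\sum_{l=0}^{L-1}\frac{t^l(x-1)^l}{(1-t)^{l+1}}+\frac{t^L(x-1)^L}{(1-t)^L(1-xt)},
\]
we find $\T B=M_0+M_1$, where $M_0$ is a real polynomial and
\[
M_1(x)=-(x-1)^L\int_0^1\frac{\psi(t)\,t^L\,dt}{(1-t)^L(1-xt)} .
\]
The series $\T^{-1}M_0$ has the required properties, by Proposition~\ref{prp:poly} and \eqref{eq:hasym}. It remains to treat $\T^{-1}M_1$.

The function $M_1$ is holomorphic on $\Omega$. In any sector $|\arg(1-x)|\le\theta<\pi$ we have $|1-xt|=|(1-t)+t(1-x)|\gg1-t$, so $M_1(x)\ll|1-x|^L$ there. Also $1-\tanh^2u=\sech^2u$ and $|\arg\sech^2u|\le2|\Im u|$. Hence the odd function $g\coloneqq M_1^\sharp\cdot\tanh$ satisfies
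\begin{equation}\label{eq:g}
g(u)\ll e^{-(4J+5)|\Re u|}
\end{equation}
on every closed substrip of $S$. By Cauchy's estimate, so does $g'$.

The function $g'+g*h$ is even. By \eqref{eq:hconv} and $g(0)=0$,
\[
\bigl((g'+g*h)*\sech\bigr)(v)=(g'*\sech-g*\sech')(v)=\Bigl[g(u)\sech(v-u)\Bigr]_{u=0}^{u=v}=g(v).
\]
Lemma~\ref{le:conv} now shows that $\T^{-1}M_1$ is holomorphic on $\Omega$ and that $(\T^{-1}M_1)^\sharp=g'+g*h$.

Let $u\in S_+$. For $v$ on the segment $[0,u]$, both $v$ and $u-v$ lie in $S_+$. Inserting \eqref{eq:hasym} for $h(u-v)$ and using \eqref{eq:g}, we get
\[
(g*h)(u)=\sum_{0<|j|\le J}r_je^{-p_ju}\int_0^ug(v)e^{p_jv}\,dv+O\Bigl(e^{-(4J+3)\Re u}\int_0^ue^{-2\Re v}\,|dv|\Bigr).
\]
The last integral is bounded on $S_+$. By Cauchy's theorem and \eqref{eq:g},
\[
\int_0^ug(v)e^{p_jv}\,dv=\int_0^\infty g(v)e^{p_jv}\,dv+O\bigl(e^{(\Re p_j-4J-5)\Re u}\bigr).
\]
So $g'+g*h$ has the form \eqref{eq:hyp}. The conjugation symmetry holds because $g$ is real on $\R$.
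\end{proof}

\section{Asymptotics of the coefficients}\label{sec:coeffs}

We begin with a statement about any function satisfying \eqref{eq:hyp}, and then specialize it.

\begin{theorem}\label{thm:transfer}
Let $B(x)=\sum b_nx^n$ be holomorphic on $\Omega$ and satisfy \eqref{eq:hyp} with $\Lambda_{-j}=\overline{\Lambda_j}$. Then
\begin{equation}\label{eq:bn}
b_n=2\Re\sum_{j=1}^J\Lambda_j\,a_j\sum_{k=0}^{J-j}\frac{\gamma_k(s_j)}{(4n+1)^{s_j+2k}}+O(n^{-2J-2}).
\end{equation}
\end{theorem}

\begin{proof}
Let $x\to1$ in the sector $|\arg(1-x)|\le3\pi/5$. Write $z=\sqrt x=\tanh u$, so that
\[
\omega=\frac{1-z}{1+z}=\frac{1-x}{(1+z)^2}=e^{-2u}.
\]
Then $u\in S_+$ once $x$ is close to $1$. We have $B(x)=B^\sharp(u)\cosh u$ and
\begin{equation}\label{eq:kernel}
e^{-pu}\cosh u=\frac{\omega^{s-1}}{1+z}\qquad(p=2s-1).
\end{equation}
So \eqref{eq:hyp} becomes
\[
B(x)=\sum_{0<|j|\le J}\Lambda_jr_j\frac{\omega^{s_j-1}}{1+z}+O(|1-x|^{2J+1}).
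\]
Recall that $\sin(\pi s_j)/\pi=1/\beta(s_j)$. By Lemma~\ref{le:I}(2), the function
\[
B(x)-\sum_{0<|j|\le J}\frac{2\Lambda_jr_j}{\beta(s_j)}\,\Phi_{s_j}(x)
\]
is holomorphic on $\Omega$, and equals a polynomial plus $O(|1-x|^{2J+1})$ as $x\to1$ in the sector. Lemma~\ref{le:FO} and \eqref{eq:r} give
\[
b_n=\sum_{0<|j|\le J}\Lambda_ja_j\frac{I_n(s_j)}{\Gamma(s_j)}+O(n^{-2J-2}).
\]
Now apply Lemma~\ref{le:I}(1). Since $\Re s_j>2|j|$, the terms with $k>J-|j|$ are absorbed by the error.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:B} and~\ref{thm:C}}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:F}, the function $F$ satisfies \eqref{eq:hyp} for every $J$, with all $\Lambda_j=1$. Theorem~\ref{thm:transfer} gives \eqref{eq:full}. The case $J=1$ reads
\begin{equation}\label{eq:main}
c_n=2\Re\bigl(a_1(4n+1)^{-s_1}\bigr)+O(n^{-4}).
\end{equation}
Since $\delta<3$ and $(4n+1)^{-s_1}=(4n)^{-s_1}(1+O(1/n))$, this implies \eqref{eq:KK} with the stated constants.

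For \eqref{eq:exact}, let $\Re s=\frac12$, $|z|<1$ and $\omega=(1-z)/(1+z)$. Then
\[
\frac\pi{\sin\pi s}\,\frac{\omega^{s-1}}{1+z}=\int_0^\infty\frac{w^{s-1}\,dw}{1+w-z(1-w)} .
\]
Expand the right side in powers of $z$, and substitute $w\mapsto1/w$ on $(1,\infty)$. The coefficient of $z^{2n}$ is then seen to be $I_n(s)+I_n(1-s)$. By Theorem~\ref{thm:F}, \eqref{eq:h} and \eqref{eq:kernel},
\[
F(z^2)=\frac1{\pi i}\int_{(1/2)}\frac\pi{\sin\pi s}\,\frac{\omega^{s-1}}{1+z}\,\frac{ds}{\beta(s)\beta(1-s)} .
\]
The integral converges absolutely and locally uniformly in $|z|<1$, so we may take coefficients under the integral sign. This gives
\[
c_n=\frac1{\pi i}\int_{(1/2)}\frac{I_n(s)+I_n(1-s)}{\beta(s)\beta(1-s)}\,ds,
\]
which is \eqref{eq:exact}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Proposition~\ref{prp:smooth} and Theorem~\ref{thm:transfer}, the sequence $c_n(f)$ has an expansion \eqref{eq:bn} for every $J$. Lemma~\ref{le:unique}, applied successively for $j=1,2,\dots$, shows that the sequence determines the numbers $\Lambda_j=\Lambda_j(f)$. So they do not depend on $J$, and they are real-linear in $f$. If they all vanish, then $c_n(f)=O(n^{-L})$ for every $L$. Otherwise let $j\geq1$ be the least index with $\Lambda_j(f)\ne0$. Taking $J=j$ gives \eqref{eq:general} with $\kappa=2\Lambda_j(f)a_j$.

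Now let $f$ be a polynomial of degree at most $d$, and put $B_f\coloneqq f+\sum_{k\ge1}c_k(f)x^k$. By \eqref{eq:def} we have $B_f\in V_d$. So $B_f^\sharp=h_{R_f}$ for a real even polynomial $R_f$ of degree at most $2d-2$, and \eqref{eq:hasym} gives
\[
\Lambda_j(f)=R_f(p_j).
\]

We claim that the kernel of $f\mapsto B_f$ is $\R x$. Clearly $B_x=0$. Put $w_n\coloneqq f+\sum_{k=1}^nc_k(f)x^k$. If $B_f=0$, then $w_d=0$. If $w_n=0$ with $n\ge2$, then $w_{n-1}=-c_n(f)x^n$ is orthogonal to $x^{n-1}$, so $w_{n-1}=0$. Hence $w_1=0$ and $f\in\R x$, as claimed.

Counting dimensions, we see that every real even polynomial of degree at most $2d-2$ is of the form $R_f$. If $f\notin\R x$, then $R_f\ne0$. If in addition $\Lambda_l(f)=0$ for $1\le l<j$, then $R_f$ has the $4(j-1)$ distinct roots $\pm p_l,\pm\overline{p_l}$. Therefore $j\le(d+1)/2$. Each such $j$ is attained by choosing
\[
R_f(p)=\prod_{1\le l<j}(p^2-p_l^2)(p^2-\overline{p_l}^{\,2}).
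\]
Finally, the choices $R_f=1$ and $R_f=p^2$ show that $\Lambda_1\colon\mathcal E\to\C$ is onto, because $p_1^2\notin\R$. So its kernel has real codimension two.
\end{proof}

\subsection{Consequences}
Part (i) below shows that the exponent in Cloitre's bound for the partial sums is sharp. In \cite[Section~5.1]{KK}, a continuation of the Dirichlet series just past its first two poles was obtained conditionally on \eqref{eq:KK}.

\begin{corollary}\label{cor}
The following hold.
\begin{enumerate}[label=\textup{(}\roman*\textup{)}]
\item We have $\displaystyle\sum_{k=0}^nc_k=-\frac12\Re\Bigl(\frac{a_1}{s_1-1}(4n+3)^{1-s_1}\Bigr)+O(n^{-3})$.
\item The series $\sum_{n\ge1}c_nn^{-w}$ extends meromorphically to $\C$. Its poles are simple, lie among the points $1-s_j-k$ with $j\ne0$ and $k\in\Z_{\ge0}$, and include $1-s_{\pm1}$.
\item The sequence $c_n$ satisfies no non-trivial linear recurrence of fixed order with polynomial coefficients.
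\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:F} gives $F(x)\to0$ as $x\to1^-$, so $\sum_{k\ge0}c_k=0$. Summing \eqref{eq:main} over $k>n$ by the midpoint rule proves (i).

Next, re-expand \eqref{eq:full} in the powers $n^{-s_j-k}$. The Dirichlet series is then a finite linear combination of the functions $\zeta(w+s_j+k)$, plus a function holomorphic in $\Re w>-2J-1$. This proves (ii).

For (iii), suppose that a non-zero operator $\sum_lq_l(n)\Delta^l$ annihilates $c_n$ for large $n$. Here $\Delta$ is the forward difference and the $q_l$ are polynomials. Let $e\coloneqq\max_l(\deg q_l-l)$. The operator sends a formal series $n^{-s}(1+\mu_1/n+\cdots)$ to $n^{e-s}(\chi(s)+\mu_1'/n+\cdots)$. The polynomial $\chi$ is non-zero, being a non-trivial linear combination of the polynomials $s(s+1)\cdots(s+l-1)$.

Group the exponents in the expansion of $c_n$ into classes modulo $\Z$. By Lemma~\ref{le:unique}, the series belonging to each class is annihilated separately. In each class, the $s_j$ of least real part occurs with the non-zero coefficient $4^{-s_j}a_j$, so it is a root of $\chi$. But there are infinitely many classes, because $\Im s_j\to\infty$. This is a contradiction.
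\end{proof}

\section{The sign pattern of \texorpdfstring{$c_n$}{cn}}\label{sec:signs}

We compare the main term with the error term away from the zeros of a cosine, as is done for phases of order $\sqrt n$ in \cite[Section~6]{KKSW}. Our phase is logarithmic and is not equidistributed, so we treat the zeros one at a time. For a real sequence, discard the zero terms and split the rest into maximal runs of equal sign. Let $t_0<t_1<\cdots$ be the indices at which these runs end. For $c_n$ this agrees with the earlier definition.

\begin{theorem}\label{thm:signs}
Let $b_n$ be a real sequence such that
\[
b_n=\Re\bigl(\kappa\,(4n+1)^{-\sigma-i\tau}\bigr)+O(n^{-\sigma-\eta}),
\]
where $\kappa\ne0$, $\sigma\in\R$, $\tau>0$ and $\eta>1$. Put $\ell\coloneqq e^{\pi/\tau}$.
\begin{enumerate}[label=\textup{(}\roman*\textup{)}]
\item There are infinitely many $t_m$, and $t_m=\lfloor\xi\ell^m-\frac14+O(\ell^{(1-\eta)m})\rfloor$ for some $\xi>0$.
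\item The set $\{n:b_n>0\}$ has logarithmic density $\frac12$, lower density $\frac1{\ell+1}$ and upper density $\frac\ell{\ell+1}$.
\item We have $\limsup\log|b_n|/\log n=-\sigma$. Moreover $|b_n|\gg n^{-\sigma-1}$ for all large $n$, with at most one exception at each sign change.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\theta(x)\coloneqq\tau\log(4x+1)-\arg\kappa$, so that
\[
b_n=|\kappa|(4n+1)^{-\sigma}\bigl(\cos\theta(n)+O(n^{-\eta})\bigr).
\]
Define $x_m$ by $\theta(x_m)=\frac\pi2+m\pi$. Then $x_m=\xi_0\ell^m-\frac14$ for some $\xi_0>0$. Let $m$ be large and $x_m\le n\le x_{m+1}$, and put $\rho(n)\coloneqq\min(n-x_m,\,x_{m+1}-n)$. On this interval $\theta'\asymp1/n$, so
\[
(-1)^{m+1}\cos\theta(n)\asymp\rho(n)/n .
\]
Hence there is a constant $C$ such that
\begin{equation}\label{eq:sign}
(-1)^{m+1}b_n\asymp\rho(n)\,n^{-\sigma-1}\qquad\text{whenever }\rho(n)\ge Cn^{1-\eta},
\end{equation}
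and in particular the left side is positive.

Since $\eta>1$, the condition in \eqref{eq:sign} excludes at most one integer near each large $x_m$. So, whatever the value of $b_n$ at that integer, exactly one run ends near $x_m$, and no run ends elsewhere. If no integer is excluded, the run ends at $\lfloor x_m\rfloor$. If $n_0$ is excluded, then $n_0=x_m+O(x_m^{1-\eta})$, and the run ends at $n_0-1$ or $n_0$. This proves (i), after a shift of the index $m$ which changes $\xi_0$ into $\xi$.

Up to $O(1)$ integers for each $m$, the set $\{n:b_n>0\}$ consists of the integers in the intervals $[x_m,x_{m+1}]$ with $m$ odd. The logarithmic lengths of all the intervals $[x_m,x_{m+1}]$ tend to $\log\ell$, so the logarithmic density is $\frac12$. The upper density is approached at the right endpoints of the intervals with $m$ odd, and it equals $(1-\ell^{-1})/(1-\ell^{-2})=\ell/(\ell+1)$. The lower density is approached at their left endpoints, and is smaller by a factor $\ell$. This proves (ii).

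For (iii), note that $b_n\ll n^{-\sigma}$, and that $\rho(n)\asymp n$ in the middle of each interval. Also $\rho(n)\ge\frac12$ for all but at most one integer near each $x_m$. Now apply \eqref{eq:sign}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By \eqref{eq:main}, Theorem~\ref{thm:signs} applies to $c_n$ with $\kappa=2a_1$, $\sigma=\delta$, $\tau=P$ and $\eta=4-\delta>1$. There are $O(\log X)$ sign changes up to $X$. Proposition~\ref{prp:zeros} gives $\delta>2.342>7/3$.
\end{proof}

Since $2j+2-\Re s_j>1$, Theorem~\ref{thm:signs} applies equally to every sequence $c_n(f)$ that satisfies \eqref{eq:general}. In particular, $c_n(f)$ changes sign infinitely often for every real polynomial $f\notin\R x$.

\section{A further example and future directions}\label{sec:future}

The polynomial $R_f$ can be read off from the first $d$ coefficients of $B_f$ and the moments of $\nu$.

\begin{example}
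Let $f=x^2$. Then $B_f=-\frac34x+\cdots$, so $B_f^\sharp=-\frac34u^2+\cdots$. From $h=1-2u^2+\frac{13}6u^4+\cdots$ we get $h''+4h=18u^2+\cdots$. Hence $R_f(p)=-(p^2+4)/24$, and
\[
c_n(x^2)=-\frac1{12}\Re\bigl((p_1^2+4)\,a_1\,(4n+1)^{-s_1}\bigr)+O(n^{-4}).
\]
The sign changes have the same limiting ratio $\lambda$ as those of $c_n$.
\end{example}

Kalmynin and Kosenko also suggested that $|c_n|$ has a polynomial lower bound for every $n$ \cite[Section~4]{KK}. Theorem~\ref{thm:signs} gives such a bound except possibly at one index for each sign change. We have not removed these exceptions. Doing so appears to require Diophantine information about $\xi\lambda^m$ modulo $1$.

\begin{ques}
Is there a constant $L$ such that $\min(|c_{t_m}|,|c_{t_m+1}|)\ge t_m^{-L}$ for all large $m$?
\end{ques}

\begin{thebibliography}{9}

\bibitem{Clo25} B.~Cloitre, \emph{On the orthorecursive expansion of unity}, arXiv:2505.09645.

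\bibitem{Clo26} B.~Cloitre, \emph{Regular arithmetic functions, Volume I. Theory, applications, examples}, arXiv:2609.09366.

\bibitem{FO} P.~Flajolet and A.~Odlyzko, \emph{Singularity analysis of generating functions}, SIAM J. Discrete Math. \textbf{3} (1990), 216--240.

\bibitem{FS} P.~Flajolet and R.~Sedgewick, \emph{Analytic combinatorics}, Cambridge University Press, 2009.

\bibitem{Gro} T.~H.~Gronwall, \emph{On the zeros of the function $\beta(z)$ associated with the gamma function}, Trans. Amer. Math. Soc. \textbf{28} (1926), 391--399.

\bibitem{Kac} S.~Kaczmarz, \emph{Angen\"aherte Aufl\"osung von Systemen linearer Gleichungen}, Bull. Int. Acad. Polon. Sci. Lett. A (1937), 355--357.

\bibitem{KKSW} J.~Kalita, D.~Kundu, M.~Storzer and X.~Wang, \emph{On a conjecture of Andrews and almost alternating sign patterns}, arXiv:2607.01210.

\bibitem{KK} A.~B.~Kalmynin and P.~R.~Kosenko, \emph{Orthorecursive expansion of unity}, Int. J. Number Theory \textbf{16} (2020). Numbering refers to arXiv:1901.04044.

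\bibitem{Luk} T.~P.~Lukashenko, \emph{Properties of orthorecursive expansions in nonorthogonal systems}, Moscow Univ. Math. Bull. \textbf{56} (2001), no.~1, 5--9.

\end{thebibliography}

\end{document}
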